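\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\GN}{{\rm GN}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\title[A Short Proof of Local Brunella's Alternative]
{A Short Proof of Local Brunella's Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S65, 32S45}

\begin{document}

\begin{abstract}
Cano, Ravara-Vago and Soares proved a local version of Brunella's alternative for
relatively isolated complex hyperbolic foliations on $(\C^3,0)$. It says that, in
the absence of an invariant surface, either every leaf near the origin contains a
germ of curve at the origin, or some singular curve is generically dicritical or
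carries a nodal separator. We give a short proof of this theorem. The study of
nodal components at the intermediate steps of the reduction of singularities is
replaced by two identities between intersection numbers and the choice of a minimum
in a finite set. The foliation need not be relatively isolated. In particular,
compact nodal components meet the dicritical components for every complex
hyperbolic foliation, which answers a question of those authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

M. Brunella asked whether every codimension one holomorphic foliation on
${\mathbb P}^3_{\C}$ obeys the following dichotomy:
\begin{quote}\em
Either some algebraic surface is invariant, or every leaf is filled by algebraic
curves.
\end{quote}

The local problem concerns germs $\F$ of codimension one foliations on $(\C^3,0)$.
Non-dicritical germs have an invariant surface \cite{Can-C}, but dicritical ones
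may have none \cite{Jou}. Cano, Ravara-Vago and Soares \cite{CRS} studied the
leaves in the latter case when $\F$ is \emph{complex hyperbolic}, or a
\emph{CH-foliation}. This means that no pull-back of $\F$ by a generically
transversal map $(\C^2,0)\to(\C^3,0)$ has a saddle-node in its reduction of
singularities. We reprove their three theorems, with the same numbering and under
weaker hypotheses.

Let $\pi:(M,\pi^{-1}(0))\to(\C^3,0)$ be a reduction of singularities of a
CH-foliation $\F$, with exceptional divisor $E$. Near each point, $\pi^*\F$ is
given by a logarithmic form. The point is \emph{nodal} when the quotients of the
residues are all real and one of them is negative. Consider the union of the
singular curves whose generic point is nodal. Those of its connected components
that consist entirely of nodal points are the \emph{nodal components}. The
irreducible components of $E$ that are not invariant are called \emph{dicritical}.

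\begin{theorem}\label{thm:I}
Let $\F$ be a CH-foliation on $(\C^3,0)$ having no germ of invariant surface.
Suppose that, for some reduction of singularities, every nodal component meets a
compact dicritical component; for instance, suppose that there are no nodal
components. Then $\F$ has the following property:
\begin{itemize}
\item[$(\star)$] The origin has an open neighborhood $U$ such that, for every leaf
$L$ of $\F|_U$, the set $L\cup\{0\}$ contains a germ of analytic curve at $0$.
\end{itemize}
\end{theorem}

The main theorem is the alternative itself.

\begin{theorem}\label{thm:II}
Let $\F$ be a CH-foliation on $(\C^3,0)$ having no germ of invariant surface. Then
at least one of the following statements is true:
\begin{itemize}
\item[(i)] $\F$ has property $(\star)$.
\item[(ii)] $\Sing\F$ contains a germ of curve along which $\F$ is generically
dicritical or has a nodal separator.
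\end{itemize}
\end{theorem}

The terms in (ii) are those of \cite{CRS}. The foliation is \emph{dicritical at
$q$} if there is a map $\phi:(\C^2,0)\to(\C^3,q)$ such that $\phi^*\F$ is $dx=0$
and $\phi(y=0)$ is invariant. It is \emph{generically dicritical along} a curve
$\Gamma$ if this happens at the generic points of $\Gamma$. It has a \emph{nodal
separator along $\Gamma$} if its restriction to a plane section, transversal to
$\Gamma$ at a generic point, has a node in its reduction of singularities. A
\emph{node} is a singularity analytically equivalent to $x\,dy-\lambda y\,dx=0$
with $\lambda$ positive and irrational; see \cite{Mar-M}.

Theorem \ref{thm:II} is obtained by combining Theorem \ref{thm:I} with the next
statement, which is the heart of the matter.

\begin{theorem}\label{thm:III}
In any reduction of singularities of a CH-foliation on $(\C^3,0)$, every compact
nodal component meets a dicritical component.
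\end{theorem}

In \cite{CRS}, Theorems \ref{thm:II} and \ref{thm:III} are proved for
\emph{RICH-foliations}. These are CH-foliations with a reduction of singularities
whose centers lie in the adapted singular locus and meet the fiber over the origin
in a single point. Theorem \ref{thm:III} for all CH-foliations is left there as an
open question, and we know of no earlier answer. Later, Cano and Ravara-Vago
\cite{Can-R} proved that $(\star)$ always holds, in the absence of invariant
surfaces, for a special class of relatively isolated CH-foliations. They
conjectured the same for all CH-foliations; we do not prove that conjecture. The
nodal components of non-dicritical foliations are studied in \cite{CMR}.

The proof of Theorem \ref{thm:III} in \cite[Sections 5 and 8--10]{CRS} follows a
nodal component through all the blow-ups, by several inductions with many cases. We
look at the foliation only on $M$. Suppose that a compact nodal component $\N$
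avoids the dicritical components. Two divisors then have degree zero on each curve
of $\N$. One is the divisor of residues. The other one, $R$, compares the
pull-back of a holomorphic generator of $\F$ with the local logarithmic
generators, and its coefficients are positive. On the other hand, some exceptional
divisor $Y$ has negative degree on all these curves. We subtract from $Y$ an
extremal multiple of $R$ and find a curve on which the degree is nonnegative.

For Theorem \ref{thm:I} we keep the plan of \cite{CRS}, which is to carry the
leaves to a compact dicritical component. One real flow takes the place of the
linearizations and holonomy estimates, and a connectedness argument on
$\pi^{-1}(0)$ takes the place of the chains of exceptional components.

Several ingredients are borrowed. The flow of Lemma \ref{lem:flow} is the one used
in dimension two by Camacho and Rosas \cite[Section 2]{Cam-R}. Proposition
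\ref{prop:fiber} is the argument of Cano and Cerveau \cite{Can-C}, as adapted in
\cite[Section 6]{CRS}. The two identities of Lemma \ref{lem:zero} are versions of
the formula for the degree of the normal bundle of a foliation on an invariant
curve \cite[Chapter 2]{Bru} and of the Camacho--Sad formula \cite{Cam-S}. On
surfaces, the latter is played against the negativity of the exceptional divisor
in \cite{Cam,Tom}, and subtracting an extremal multiple of a divisor is a familiar
device in proofs of negativity lemmas. What we add is the use of $R$ together with
the residues along a nodal component.

No result of \cite{CRS} is assumed. Besides textbook material, we use the
reduction of singularities, stated in Section \ref{sec:simple}, and the theorem of
Camacho and Sad \cite{Cam-S} that every germ of foliation on $(\C^2,0)$ has a germ
of invariant curve.

\section{Simple Points and Their Residues}\label{sec:simple}

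In this section we fix the local description of a reduced CH-foliation. Let $\F$
be a CH-foliation on $(\C^3,0)$, given by a holomorphic $1$-form $\omega$ whose
zero set has codimension at least two.

By Cano's theorem \cite{Can}, $\F$ has a \emph{reduction of singularities}
$\pi:M\to U_0$ over a small neighborhood $U_0$ of the origin. This is a
composition of blow-ups of points and nonsingular invariant curves, whose
exceptional divisor $E$ has nonsingular components and normal crossings, and such
that all points of $M$ are simple for $\F'=\pi^*\F$ and $E$. The simple points are
described in \cite{Can,Can-C}. Those with a saddle-node in a two-dimensional
section are excluded by our hypothesis, and the remaining ones are as follows.
\begin{quote}
Each $p\in M$ is the center of a polydisc $P$ with coordinates $x_1,x_2,x_3$,
called a \emph{chart at $p$}, on which $\F'$ is given by
\[
\Omega=\sum_{i=1}^{\tau}a_i(x_1,\ldots,x_\tau)\frac{dx_i}{x_i},
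\qquad 1\le\tau\le3 .
\]
The $a_i$ are holomorphic and vanish nowhere. The \emph{residues}
$\lambda_i=a_i(0)$ satisfy $\sum m_i\lambda_i\neq0$ for every nonzero
$(m_i)\in{\mathbb Z}_{\ge0}^\tau$. Moreover $E\cap P\subset(x_1x_2x_3=0)$, and $E$
contains at least $\tau-1$ of the planes $(x_i=0)$, $i\le\tau$.
\end{quote}
We call $\tau$ the \emph{type} of $p$, and the planes $(x_i=0)$, $i\le\tau$, the
\emph{sheets}. The germ at $p$ of their union is denoted by $D_p$. The singular
points of $\F'$ in $P$ are those lying on at least two sheets. A component
$(x_i=0)$ of $E$ is dicritical exactly when $i>\tau$.

Fix any such reduction and put $Z=\pi^{-1}(0)$, a compact connected analytic set.
If $E$ is empty, $\F$ is regular and there is nothing to prove. So we assume that
there is at least one blow-up, and then $Z\subset E$. Note that $\pi(E)$ has
dimension at most one.

\begin{lemma}\label{lem:sheets}
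Let $q$ be a point of a chart such that $I=\{i\le\tau;\ x_i(q)=0\}$ is not empty.
Then $(a_i(q))_{i\in I}$ is proportional to $(\lambda_i)_{i\in I}$, and every germ
of invariant curve at $q$ lies in $(x_1\cdots x_\tau=0)$.
\end{lemma}

\begin{proof}
The first assertion needs a proof only when $\tau=3$ and $I$ has two elements, say
$I=\{1,2\}$. On the axis $(x_1=x_2=0)$ the condition $\Omega\wedge d\Omega=0$
becomes $a_2\,\partial a_1/\partial x_3=a_1\,\partial a_2/\partial x_3$, so
$a_1/a_2$ is constant there. Now let $\gamma:(\C,0)\to(M,q)$ be a curve not
contained in the sheets, and let $m_i\ge1$ be the order of $x_i\circ\gamma$, for
$i\in I$. The form $\gamma^*\Omega$ has residue $\sum_{i\in I}m_ia_i(q)\neq0$, so
$\gamma$ is not invariant.
\end{proof}

Thus $D_p$ is the union of all germs of invariant surfaces at $p$, and $D_q$ is the
germ of $(x_1\cdots x_\tau=0)$ at $q$ whenever $q$ lies on a sheet of the chart.
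Near such a point, $\Omega$ and the form of a chart at $q$ differ by a unit. Hence
the residues at a point are well defined up to a common factor.

The three axes at a point of type three lie in different sets of components of
$E$. Therefore each irreducible component $\Gamma$ of $\Sing\F'$ is a nonsingular
curve. Of the two sheets containing $\Gamma$ at a point, one lies in a component
of $E$. So these sheets glue to two germs of nonsingular surfaces $A,B$ along
$\Gamma$. By Lemma \ref{lem:sheets}, the quotient $\lambda_B/\lambda_A$ of their
residues is constant on $\Gamma$.

\begin{definition}[\cite{CRS}]
A point is \emph{nodal} if all the quotients $\lambda_i/\lambda_j$ are real and at
least one is negative. The curve $\Gamma$ is \emph{generically nodal} if
$\lambda_B/\lambda_A\in\R_{<0}$. A \emph{nodal component} is a connected component
of the union $\GN$ of the generically nodal curves that contains only nodal points.
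\end{definition}

All these sets stand for germs along $Z$. We take $U_0$ so small that every
component of $E$ meets $Z$, and every noncompact singular curve is a disc meeting
$Z$ at one point, its other points being of type two. Then a connected component
$\N$ of $\GN$ has connected intersection with $Z$, and all points of
$\N\setminus Z$ are nodal.

\section{Leaves Near a Simple Point}

Here we show how the property of containing a curve at the origin spreads inside a
chart.

Say that a leaf of $\F'$ is \emph{marked} if there is a holomorphic germ
$\gamma:(\C,0)\to M$ with $\gamma(0)\in Z$ such that $\gamma(t)$ lies in the leaf
and outside $E$ for $t\neq0$. Let $H\subset M$ be the union of $\Sing\F'$, the
leaves contained in $E$ and the marked leaves. A point of $M$ is \emph{good} if it
is interior to $H$, and \emph{bad} otherwise.

In a chart $P$, a set on which $x_1,\ldots,x_\tau$ are fixed lies in a leaf or in
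$\Sing\F'$. So $H\cap P$ is a union of such sets, and its interior is too. It
follows that being good is a locally constant condition on each leaf, and also on
the curve formed by the points of type two. For a nonempty
$I\subset\{1,\ldots,\tau\}$, consider the connected set
\[
P_I=\{x\in P;\ x_i=0\text{ for }i\in I,\quad
x_i\neq0\text{ for }i\in\{1,\ldots,\tau\}\setminus I\}.
\]
Its points are all good or all bad, and we call $I$ good or bad accordingly. The
center of the chart is good if and only if $\{1,\ldots,\tau\}$ is good. Since the
good points form an open set, \emph{every nonempty subset of a good $I$ is good}.

\begin{lemma}\label{lem:start}
The sheets of a chart at a point of $Z$ are contained in $H$. All the points of a
compact dicritical component are good.
\end{lemma}

\begin{proof}
The regular part $P_{\{i\}}$ of a sheet lies in one leaf. If this leaf is not
contained in $E$, it is marked by the curve on which $x_i=0$ and the other two
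coordinates equal $t$.

A compact dicritical component lies in $Z$. In a chart at one of its points we may
write it as $(x_3=0)$, with $\tau\le2$. A leaf that meets $P$ outside the sheets
contains a point $(c_1,c_2,c_3)$ with $c_1c_2\neq0$, and is marked by
$t\mapsto(c_1,c_2,t)$. Hence $P\subset H$.
\end{proof}

\begin{lemma}\label{lem:flow}
In a chart at a point of $Z$, suppose that $I$ is good, and let $j\le\tau$. If
$\lambda_j/\lambda_i\notin\R_{<0}$ for some $i\in I$, then $I\cup\{j\}$ is good.
\end{lemma}

\begin{proof}
We may assume that $j\notin I$. Take $q\in P_{I\cup\{j\}}$. The hypothesis gives
$c\in\C$ with $\re c>0$ and $\re(c\lambda_j/\lambda_i)>0$. By Lemma
\ref{lem:sheets}, we have $\re(ca_j/a_i)>0$ on a closed polydisc in $P$ with
center $q$ and some radius $r$. The circle given by $|x_j|=r$ and $x_k=x_k(q)$,
$k\neq j$, is a compact subset of $P_I$. So for some $0<\epsilon<r$ the set
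\[
K=\{|x_j|=r,\quad |x_k-x_k(q)|<\epsilon\text{ for }k\neq j\}
\]
is contained in $H$. Consider the flow, in positive real time, of
\[
\dot x_j=c\,x_j,\qquad \dot x_i=-c\,(a_j/a_i)\,x_i,
\]
with the third coordinate fixed. It is tangent to $\F'$. In the polydisc, $|x_j|$
grows exponentially and $|x_i|$ does not increase. Hence any point outside the
sheets with $|x_k-x_k(q)|<\epsilon$ for all $k$ is carried to $K$ within its leaf,
and so belongs to $H$. The sheets lie in $H$ by Lemma \ref{lem:start}. Thus $q$ is
good.
\end{proof}

\section{The Fiber in the Absence of Invariant Surfaces}

The assumption that there is no invariant surface enters only through the
following statement.

\begin{proposition}\label{prop:fiber}
Suppose that $\F$ has no germ of invariant surface.
\begin{enumerate}
\item If $p\in Z$ lies on no compact dicritical component, then $(Z,p)\subset D_p$.
\item There is a compact dicritical component.
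\end{enumerate}
\end{proposition}

\begin{proof}
(1) A two-dimensional component of $Z$ through $p$ is a compact component of $E$.
It is invariant, so its germ lies in $D_p$. Suppose that a one-dimensional
component of $Z$ has a branch at $p$ not contained in $D_p$. By Lemma
\ref{lem:sheets} the branch is not invariant. Near a generic point $q$ of the
branch, it coincides with $Z$, and $\F'$ is regular and transversal to it. The
germ of leaf $(S,q)$ meets $Z$ only at $q$. So $\pi$ is finite on $(S,q)$, and the
image is a germ of invariant surface at the origin, a contradiction.

(2) Suppose that there is none. For $p\in Z$, let $S_p$ be the union, possibly
empty, of the sheets at $p$ that are not contained in $E$. By (1), any $q\in Z$
near $p$ lies on a sheet of the chart at $p$, and so $S_q$ is the germ of $S_p$ at
$q$. Since $Z$ is compact, the $S_p$ glue to a closed analytic subset $S$ of a
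neighborhood of $Z$.

This set is not empty. Indeed, take a germ of plane at the origin meeting $\pi(E)$
only at $0$. The plane is not invariant, and the Camacho--Sad theorem provides an
invariant curve in it. The strict transform of this curve passes through some
$p\in Z$ and is not contained in $E$. By Lemma \ref{lem:sheets} it lies in $S_p$.
Now Remmert's proper mapping theorem shows that $\pi(S)$ is a germ of invariant
surface, a contradiction.
\end{proof}

\section{Covering a Neighborhood of the Origin}

This section contains the proof of Theorem \ref{thm:I}. Call a point $p\in Z$
\emph{mixed} if it is bad and is a limit of good points of $D_p$. In a chart at
$p$, this says that $\{1,\ldots,\tau\}$ is bad and some singleton is good.

\begin{lemma}\label{lem:mixed}
Every mixed point belongs to a nodal component $\N$ such that all the points of
$\N\cap Z$ are mixed.
\end{lemma}

\begin{proof}
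It suffices to show that mixed points are nodal, and that being mixed is a locally
constant condition on $\GN\cap Z$.

Suppose that $p\in Z$ is not nodal. There is an index $i$ such that no quotient
$\lambda_j/\lambda_i$ is negative. This is clear for $\tau\le2$. For $\tau=3$, at
most one pair of residues has negative quotient, since otherwise $p$ would be
nodal, and we take $i$ outside that pair. If some $\{j\}$ is good, Lemma
\ref{lem:flow} lets us add first $i$ and then any remaining index. So $p$ is not
mixed.

Now let $p\in\GN\cap Z$, and let $(x_i=x_j=0)$ be any branch of $\GN$ at $p$. We
claim that $p$ is mixed if and only if
\begin{equation}\label{eq:mixed}
\{i,j\}\text{ is bad, and one of }\{i\},\{j\}\text{ is good.}
\end{equation}
For $\tau=2$ this is the definition. For $\tau=3$, let $k$ be the third index.
Since $\lambda_i/\lambda_j<0$, the quotients $\lambda_k/\lambda_i$ and
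$\lambda_k/\lambda_j$ are not both negative; say
$\lambda_k/\lambda_i\notin\R_{<0}$. By Lemma \ref{lem:flow}, $\{i,j\}$ is good if
and only if $\{i,j,k\}$ is. By the same lemma, if $\{k\}$ is good then $\{i,k\}$
is good, and hence so is $\{i\}$. This proves the claim. Finally,
\eqref{eq:mixed} is also the condition for a point of $P_{\{i,j\}}\cap Z$ to be
mixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By hypothesis and Lemma \ref{lem:start}, each nodal component contains a good
point of $Z$. So there are no mixed points, by Lemma \ref{lem:mixed}.

The set of good points of $Z$ is open in $Z$. It is nonempty by Proposition
\ref{prop:fiber}(2) and Lemma \ref{lem:start}. It is also closed. Indeed, a bad
point $p\in Z$ lies on no compact dicritical component, so $(Z,p)\subset D_p$ by
Proposition \ref{prop:fiber}(1); if it were a limit of good points of $Z$, it
would be mixed. As $Z$ is connected, $H$ is a neighborhood of $Z$. As $\pi$ is
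proper, $\pi^{-1}(V)\subset H$ for some open ball $V$ around the origin.

Let $U$ be the union of $V$ and the leaves of $\F|_{U_0}$ that meet $V$. It is
open, and these are exactly the leaves of $\F|_U$. Such a leaf $L$ contains a
point $z\in V\setminus\pi(E)$. The leaf $L'$ of $\F'$ through $\pi^{-1}(z)$ lies
in $H$ and is not contained in $E$, so it is marked by some curve $\gamma$. The
set $L'\setminus E$ is connected, being the complement of a proper analytic subset
of $L'$. Hence $\pi(L'\setminus E)\subset L$, and $\pi\circ\gamma$ parametrizes a
germ of curve at $0$ contained in $L\cup\{0\}$.
\end{proof}

\section{Divisors Along a Compact Nodal Component}\label{sec:divisors}

In this section $\N$ is a compact nodal component that meets no dicritical
component. We construct the three divisors which will show that $\N$ cannot exist.
Note that $\N$ is a finite union of compact curves and that $(E,p)\subset D_p$ for
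every $p\in\N$.

A \emph{divisor along $\N$} assigns to each $p\in\N$ a real linear combination of
the sheets at $p$, in such a way that the combination at a nearby point $q\in\N$
is the germ at $q$ of the one at $p$. For instance, any real combination of
components of $E$ gives a divisor along $\N$.

Let $\Gamma$ be an irreducible component of $\N$, with sheets $A$ and $B$. Let
$p_1,\ldots,p_s$, $s\ge0$, be its points of type three, and let $C_k$ be the third
sheet at $p_k$, which is transversal to $\Gamma$. Near $\Gamma$, a divisor along
$\N$ has the form
\begin{equation}\label{eq:W}
W=w_AA+w_BB+\sum_{k=1}^sw_kC_k .
\end{equation}
Any combination \eqref{eq:W} has the usual intersection number with $\Gamma$,
\[
W\cdot\Gamma=w_A\deg{\mathcal O}(A)|_\Gamma+w_B\deg{\mathcal O}(B)|_\Gamma
+\sum_{k=1}^sw_k .
\]

The first divisor is given by the residues, and is defined only near $\Gamma$. Put
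$\beta=\lambda_B/\lambda_A<0$, and let $\mu_k$ be the quotient
$\lambda_{C_k}/\lambda_A$ at $p_k$. It is a nonzero real number, because $p_k$ is
nodal. We set
\[
\Lambda_\Gamma=A+\beta B+\sum_{k=1}^s\mu_kC_k .
\]

The second one is defined along the whole of $\N$. In a chart at $p\in\N$, write
\[
\pi^*\omega=g\,\Omega .
\]
The form $x_1\cdots x_\tau\Omega$ is holomorphic and vanishes only in codimension
two. So $g=x_1\cdots x_\tau h$ with $h$ holomorphic. The function $h$ has no zeros
outside $E$, because $\omega$ vanishes on no surface. A change of chart multiplies
$g$ by a unit. Therefore $R=\operatorname{div}(g)$ is a divisor along $\N$, and
\emph{every sheet has a positive coefficient in $R$}.

\begin{lemma}\label{lem:zero}
We have $R\cdot\Gamma=0$ and $\Lambda_\Gamma\cdot\Gamma=0$.
\end{lemma}

\begin{proof}
Cover $\Gamma$ by charts at its points, with coordinates $x,y,z$ such that
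$A=(x=0)$ and $B=(y=0)$. After division by a unit, we have
\[
\Omega=\frac{dx}{x}+b\,\frac{dy}{y}+c\,dz,\qquad b|_\Gamma=\beta .
\]
The form $\theta=c(0,0,z)\,dz$ is zero in a chart of type two. In the chart at
$p_k$, its only pole is a simple pole at $p_k$ with residue $\mu_k$.

Let primes denote the objects of a second chart. Both $\Omega$ and $\Omega'$ have
residue $1$ along $A$, so the unit $\Omega'/\Omega=g/g'$ is equal to $1$ on
$\Gamma$. Thus ${\mathcal O}(R)|_\Gamma$ is trivial, and $R\cdot\Gamma=0$.

Write $x'=ux$ and $y'=vy$, where $u,v$ are units. Comparing on $\Gamma$ the
coefficients of $dz$ in $\Omega$ and $\Omega'$, we get
\[
\theta=\theta'+\Big(\frac{du}{u}+\beta\,\frac{dv}{v}\Big)\Big|_\Gamma .
\]
Choose nonzero meromorphic sections of ${\mathcal O}(A)|_\Gamma$ and
${\mathcal O}(B)|_\Gamma$. In the charts they are functions $f_A,f_B$ with
$f'_A=uf_A$ and $f'_B=vf_B$. The forms $\theta+df_A/f_A+\beta\,df_B/f_B$ then glue
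to a meromorphic $1$-form on the compact curve $\Gamma$. The sum of its residues
is $\Lambda_\Gamma\cdot\Gamma$, which is therefore zero.
\end{proof}

The third divisor does not depend on the foliation.

\begin{lemma}\label{lem:negative}
There is a real combination $Y$ of the components of $E$ such that
$Y\cdot\Gamma<0$ for every irreducible component $\Gamma$ of $\N$.
\end{lemma}

\begin{proof}
Let $M_k\to M_{k-1}$ be the $k$-th blow-up, and let $Y_k$ be the pull-back to $M$
of its exceptional divisor. The image of $\Gamma$ in $M_0=U_0$ is a point. Let $k$
be the first index for which its image in $M_k$ is a curve. Then
$Y_j\cdot\Gamma=0$ for $j<k$. Also $Y_k\cdot\Gamma<0$, since that curve lies in a
fiber of $M_k\to M_{k-1}$, a projective space on which the exceptional divisor
induces ${\mathcal O}(-1)$. As there are finitely many curves $\Gamma$, we can
take $Y=\sum_j\epsilon^jY_j$ with $\epsilon>0$ small.
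\end{proof}

\section{Conclusion}

We now prove Theorem \ref{thm:III} and deduce Theorem \ref{thm:II}.

\begin{proof}[Proof of Theorem \ref{thm:III}]
Suppose that there is a nodal component $\N$ as in Section \ref{sec:divisors}. For
an irreducible component $\Gamma$ of $\N$ and a combination $W$ as in
\eqref{eq:W}, consider the weighted mean
\[
\nu_\Gamma(W)=\frac{|\lambda_B|\,w_A+|\lambda_A|\,w_B}{|\lambda_A|+|\lambda_B|}.
\]
It is linear in $W$, and it depends only on the germ of $W$ at any one point of
$\Gamma$, so we may apply it to such germs. Since $\lambda_B/\lambda_A<0$, it
vanishes if and only if $(w_A,w_B)$ is proportional to $(\lambda_A,\lambda_B)$.

We have $\nu_\Gamma(R)>0$ for each $\Gamma$. Choose $\Gamma$ so that the quotient
$\nu_\Gamma(Y)/\nu_\Gamma(R)$ takes its least value $t$, and put $W=Y-tR$. Then
\[
\nu_\Gamma(W)=0,\qquad
\nu_{\Gamma'}(W)\ge0\ \text{ for every irreducible component }\Gamma'\text{ of }\N .
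\]
The equality means that $w_B=\beta w_A$. So, near $\Gamma$, there are real numbers
$e_k$ with
\[
W=w_A\Lambda_\Gamma+\sum_{k=1}^se_kC_k .
\]

Let us see that $e_k\ge0$. The residues of $A,B,C_k$ at $p_k$ are proportional to
$1,\beta,\mu_k$. Hence the axis $A\cap C_k$ is generically nodal if $\mu_k<0$, and
the axis $B\cap C_k$ is generically nodal if $\mu_k>0$. In both cases we obtain a
component $\Gamma'$ of $\N$ having $C_k$ as one of its two sheets at $p_k$. The
coefficients of $\Lambda_\Gamma$ at $p_k$ are proportional to the residues, so
$\nu_{\Gamma'}$ vanishes on this germ. Computing at $p_k$, we find
\[
0\le\nu_{\Gamma'}(W)=e_k\,\nu_{\Gamma'}(C_k),\qquad\text{where }
\nu_{\Gamma'}(C_k)>0 .
\]
Thus $e_k\ge0$. Lemmas \ref{lem:zero} and \ref{lem:negative} now give the
contradiction
\[
0>Y\cdot\Gamma=W\cdot\Gamma=\sum_{k=1}^se_k\ge0. \qedhere
\]
\end{proof}

It remains to see that noncompact components lead to statement (ii).

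\begin{lemma}\label{lem:noncompact}
Let $X\subset M$ be a noncompact dicritical component or a noncompact generically
nodal curve. Then $\Gamma=\pi(X)$ is a curve contained in $\Sing\F$. In the first
case $\F$ is generically dicritical along $\Gamma$, and in the second case it has
a nodal separator along $\Gamma$.
\end{lemma}

\begin{proof}
Since $X\subset E$ and $X\not\subset Z$, the image $\Gamma$ is an irreducible
curve in $\pi(E)$. Consider the first center of blow-up that projects onto
$\Gamma$. It is invariant, and the earlier blow-ups are isomorphisms over the
generic points of $\Gamma$. So $\Gamma$ is invariant. Let $q$ be a generic point
of $\Gamma$.

Suppose that $X$ is a dicritical component. The set $X\cap\pi^{-1}(q)$ has
positive dimension, while $X\cap\Sing\F'$ is discrete. So there is a chart of type
one, at a point over $q$, in which $X=(x_3=0)$. Put $\phi(x,y)=\pi(x,y,y)$. The
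surface $(x_2=x_3)$ is not contained in $E$, so $\phi^*\F$ is $dx=0$. Also
$\phi(y=0)\subset\Gamma$ is invariant. Thus $\F$ is dicritical at $q$. If $\F$
were regular at $q$, given by $df=0$, then $f\circ\phi$ would be a nonconstant
function of $x$ alone which is constant on $y=0$. This is absurd, so
$q\in\Sing\F$.

Suppose that $X$ is a generically nodal curve. As $q$ is generic, $X$ and all the
centers having points over $q$ are curves that map to $\Gamma$ by local
isomorphisms at those points. Let $\Pi$ be any germ of nonsingular surface
transversal to $\Gamma$ at $q$. At each step, the centers are transversal to the
inverse image of $\Pi$. Hence $\Pi'=\pi^{-1}(\Pi)$ is nonsingular and is obtained
from $\Pi$ by blowing up points. It cuts $X$ transversally at a point of type two.
The quotient of the residues there is negative, and it is irrational because
$m_1\lambda_1+m_2\lambda_2\neq0$ for positive integers $m_1,m_2$. By Poincar\'e's
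linearization theorem, $\F'|_{\Pi'}$ has a node at this point.

In dimension two, a blow-up replaces a simple singularity with residues
$(\lambda_1,\lambda_2)$ by two, with residues $(\lambda_1,\lambda_1+\lambda_2)$
and $(\lambda_1+\lambda_2,\lambda_2)$. It replaces a regular point by one
singularity with residues $(1,1)$. So a node always gives rise to a node, and the
other points never do. Comparing $\Pi'$ and the reduction of singularities of
$\F|_\Pi$ on a common blow-up, we see that this reduction contains a node. In
particular $\F|_\Pi$ is singular at $q$ for every choice of $\Pi$, and hence
$q\in\Sing\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Suppose that (ii) fails, and take any reduction of singularities. By Lemma
\ref{lem:noncompact}, all the dicritical components and all the nodal components
are compact. By Theorem \ref{thm:III}, every nodal component then meets a compact
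dicritical component. Theorem \ref{thm:I} gives (i).
\end{proof}

\end{document}
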